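\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mm}{\mathbf{m}}

\begin{document}
\title{An asymptotically exact variational method for homoclinic snaking in discrete systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a fine lattice, the fronts of a bistable equation are stationary over an
exponentially narrow parameter range. The known formulae for this range are
formal, and contain a constant that has not been determined analytically. We
prove that the variational method gives the exact leading term when the ansatz is
suitably band-limited. The proof covers polynomial double-well potentials,
finite-range stencils, and planar fronts of any rational orientation in any
dimension. The constant is an integral of the positive solution of a Volterra
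equation, so it never vanishes. Its dependence on orientation is arithmetic: its
logarithm is comparable to the length of the integer normal vector multiplied by
a Brjuno sum. For the cubic-quintic lattice we also establish the
snakes-and-ladders diagram and the stability of its branches.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the locking of fronts to a lattice. In a continuous
bistable medium a front is at rest only at the Maxwell point, where the two
uniform states have equal energy. A lattice widens this point into an interval,
the pinning region \cite{keen87}. Within it, pairs of fronts form localized
states, which lie on two oscillating branches (snakes) joined by asymmetric
branches (ladders) \cite{beck09,tayl10}. A review is given in \cite{bram24}.

A standard example is the cubic-quintic equation on $\mathbb{Z}^d$,
\begin{equation}
\frac{du_{\mathbf n}}{dt}=C\sum_{|\mathbf n'-\mathbf n|=1}(u_{\mathbf n'}-u_{\mathbf n})
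+\mu u_{\mathbf n}+2u_{\mathbf n}^3-u_{\mathbf n}^5 .
\label{cq}
\end{equation}
For weakly coupled chains, snaking has been proved by continuation from the
uncoupled limit \cite{bram20}. For large $C$ the pinning region is exponentially
narrow. Matthews and Susanto \cite{matt11} inserted the continuum front into the
Lagrangian, and predicted for $d=1$ a width proportional to
$C^{3/2}e^{-2\pi^2\sqrt{C/3}}$, with an undetermined coefficient.

The most complete description is that of Dean, Matthews, Cox and King
\cite{dean15}, who extended the exponential asymptotics of King and Chapman
\cite{king01} to oblique fronts in the plane. They found the exponent, the power
of the mesh size and the bifurcation diagram. Their calculation is formal, and its
prefactor contains an orientation-dependent constant that has to be sought
numerically, from the late terms of a recurrence. It does not show that this
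constant is nonzero for every rational orientation, or how large it can be. For
the nearest-neighbour chain the stationary equation is a planar map, and pinning
is a form of separatrix splitting. That subject has a rigorous theory
\cite{gelf99}, developed most recently for generalized standard maps \cite{bald26}.
Oblique fronts, however, lead to maps of arbitrarily high dimension.

In this paper we prove the width formula and determine its constant. For fronts of
(\ref{cq}) normal to a primitive integer vector $\mm$, the width is
\begin{equation}
\frac{64\pi^2}{3}\,I(\mm)\,|\mm|^3C^{3/2}e^{-2\pi^2|\mm|\sqrt{C/3}}\,[1+o(1)],
\qquad C\to\infty ,
\label{headline}
\end{equation}
where $I(\mm)>0$ is the integral (\ref{I}) below. This integral reveals behaviour
that the earlier calculations do not. For example, $\log I$ is of order $|\mm|$
when $\mm$ consists of two consecutive Fibonacci numbers, but of order
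$|\mm|\log|\mm|$ when $\mm=(1,q)$.

We follow \cite{matt11} in evaluating an effective Lagrangian by Poisson
summation. Its error is quadratic in the residual of the ansatz, so it is enough
to solve the equation exactly up to a wavenumber beyond half the lattice
wavenumber. Several other ingredients are borrowed. Jenkinson and Weinstein
\cite{jenk16} used a reduction on the Brillouin zone to bound the
Peierls--Nabarro barrier of solitons from above. Convolution equations for the
inner solution appear in \cite{haki93,akyl95}, and positivity was used to show
that splitting constants of planar maps are nonzero in \cite{suri94,gelf01}. Our
treatment of small divisors adapts ideas of Brjuno \cite{brju71} and Davie
\cite{davi94}.

Section~\ref{sec:eq} treats a general discrete bistable equation. It leads to the
pinning interval (\ref{main}) and to the snakes and ladders (\ref{snake}),
(\ref{ladder}). Section~\ref{sec:const} studies the constant and ends with the
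orientation law (\ref{brjuno}). Section~\ref{sec:conc} concludes.

\section{The discrete bistable equation}
\label{sec:eq}

We study
\begin{equation}
\frac{du_n}{dt}=(\Delta_hu)_n-F'(u_n)+\nu G'(u_n),\qquad
(\Delta_hu)_n=\frac1{h^2}\sum_{j\ge1}a_j(u_{n+j}-2u_n+u_{n-j}),
\label{gov}
\end{equation}
where finitely many of the real numbers $a_j$ are nonzero. The symbol
$\sigma(\kappa)=\sum_j2a_j(1-\cos j\kappa)$ is assumed to satisfy
\begin{equation}
\sigma(\kappa)=\kappa^2+O(\kappa^4),\qquad \sigma>0\ \text{ on }(0,2\pi).
\end{equation}
The functions $F$ and $G$ are real polynomials. We assume that $F$ has zeros of
order exactly two at $u_-<u_+$ and is positive between them, and that
$g_0=G(u_+)-G(u_-)>0$. The Maxwell point is then $\nu=0$. Write
$F'(u)=bu^p+\cdots$, so that $p\ge3$, and set
\[
\gamma=\frac2{p-1}\le1,\qquad c_*=[\gamma(\gamma+1)]^{1/(p-1)} .
\]
Note that $p\gamma=\gamma+2$. Equation (\ref{gov}) is the gradient flow of
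$\lag=h\sum_n[-\frac12u_n(\Delta_hu)_n+F(u_n)-\nu G(u_n)]$, with the background
value subtracted from each term.

Solutions of (\ref{cq}) that depend only on $n=\mm\cdot\mathbf n$ satisfy
(\ref{gov}) with
\begin{equation}
h=\frac1{|\mm|\sqrt C},\qquad
\sigma(\kappa)=\frac4{|\mm|^2}\sum_{j=1}^d\sin^2\frac{m_j\kappa}2,
\label{oblique}
\end{equation}
and $F=u^2(u^2-3/2)^2/6$, $G=u^2/2$, $\nu=\mu+3/4$, $g_0=3/4$.

Let $Q$ be an increasing continuum front, so that $Q'^2=2F(Q)$ and
$Q(\pm\infty)=u_\pm$. For large $\pm\re x$ it is an analytic function of
$e^{\mp\alpha_\pm x}$, where $\alpha_\pm=\sqrt{F''(u_\pm)}$. It is not entire,
because $\int^\infty du/\sqrt{2F}$ converges. Let $|\im x|<\rho$ be its maximal
strip of analyticity. By the local existence theorem, $Q$ continues through any
boundary point at which it does not tend to infinity. At the remaining points
$x_j$ of the line $\im x=\rho$, inversion of $x-x_j=\int_\infty^Qdu/\sqrt{2F}$
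gives a convergent Puiseux series, with
\begin{equation}
Q(x)\sim A_jc_*[i(x-x_j)]^{-\gamma},\qquad bA_j^{p-1}=-1 .
\label{sing}
\end{equation}
These points are isolated, and hence finite in number. Define
\begin{equation}
Z=\sum_jA_j^2\,e^{2\pi i\re x_j/h}.
\label{Z}
\end{equation}
For (\ref{cq}) we have $Q^2=\frac32(1+e^{-\sqrt3x})^{-1}$. There is one
singularity, with $\rho=\pi/\sqrt3$, $\gamma=1/2$ and $Z=i$.

In this section $F$, $G$ and $\sigma$ are fixed and $h\to0$. The sign $\lesssim$
hides a constant that is independent of $h$ and of the positions of the fronts.

\subsection{A band-limited ansatz}

Choose an even real cutoff $\chi$, equal to $1$ on $[-3\pi/2,3\pi/2]$ and
compactly supported in $(-2\pi,2\pi)$. Taking it in the Gevrey class of order
$3/2$ makes the inverse Fourier transforms of $\chi$ and of $\chi\kappa^2/\sigma$
both $O(e^{-\sqrt{|y|}})$. Call the second of these $K$, and put
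$Mf(x)=\int K(y)f(x-hy)\,dy$. Our ansatz is a front $U$ that solves
\begin{equation}
U''=MF'(U).
\label{ansatz}
\end{equation}
This implies $\Delta_hU=\chi(-ih\partial_x)F'(U)$, where $\Delta_h$ now acts by
shifts of $x$ through $jh$. Thus $U$ solves the stationary equation at all
wavenumbers up to $3\pi/2h$.

We construct $U$ on the strip $|\im x|\le\rho-\lambda h$, where $\lambda$ is a large
constant and $\lambda h$ is small. Until $\lambda$ is chosen, all bounds are
uniform in it. Let $\ell(x)$ be the smaller of $1$ and the distance from $x$ to the
points $x_j$, $\bar x_j$. Fix $0<c_0<\min(1,\alpha_\pm)$. For functions analytic in
the strip and real on the real axis, define
\[
\|f\|_a=\sup\,\omega(\re x)\,\ell(x)^a|f(x)|,\qquad
\omega(\xi)=\exp\big(c_0\min\{|\xi|,\sqrt{|\xi|/h}\,\}\big),
\]
and $\|w\|_*=\|w\|_{\gamma+2}+\|w'\|_{\gamma+3}$. The function $\log\omega$ is
subadditive and $\ell\ge\lambda h$. A real shift by $hy$ therefore changes
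$\omega\ell^a$ by a factor of at most $(1+|y|)^ae^{c_0\sqrt{|y|}}$. Since $K$ is
even with unit integral, Taylor's formula gives
\begin{equation}
\|Mf\|_a\lesssim\|f\|_a,\qquad
\|(1-M)f\|_a\lesssim\min\{\lambda^{-1}\|f'\|_{a+1},\ h^2\|f''\|_a\}.
\label{Mest}
\end{equation}

The linear problem $-w''+F''(Q)w+\tau Q'=f$ is solved on the real axis by
\[
\tau=\frac{\int fQ'}{\int Q'^2},\qquad
w(x)=-Q'(x)\int_0^x\frac{dy}{Q'(y)^2}\int_{-\infty}^yQ'(f-\tau Q').
\]
We claim that its analytic continuation satisfies
\begin{equation}
\|w\|_*+|\tau|\lesssim\|f\|_{\gamma+4}.
\label{lin}
\end{equation}
On the real axis this follows from $Q'\asymp e^{-\alpha_\pm|x|}$ and
$c_0<\alpha_\pm$, on writing the inner integral as $-\int_y^\infty$ when $y>0$.
Gronwall's inequality on vertical segments extends the bound to the strip outside
small fixed discs around the singularities. Inside such a disc we integrate
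radially towards the centre. At distance $t$ from it,
$|F''(Q)|\sim(\gamma+1)(\gamma+2)t^{-2}$, and
\[
\int_r^\infty(t-r)t^{-\gamma-4}\,dt=\frac{r^{-\gamma-2}}{(\gamma+2)(\gamma+3)}.
\]
Now $(\gamma+1)/(\gamma+3)\le1/2$. If the disc is small enough, the supremum of
$t^{\gamma+2}|w|$ on the segment is therefore at most $O(\|f\|_{\gamma+4})$ plus
$3/4$ of itself. One integration of $w''$ then bounds $w'$, which proves
(\ref{lin}).

Putting $U=Q+w$ in $U''=MF'(U)+\tau Q'$ gives this linear problem with
\[
f=(1-M)[Q''+F''(Q)w]-M[F'(Q+w)-F'(Q)-F''(Q)w].
\]
By (\ref{Mest}), $\|f\|_{\gamma+4}\lesssim h^2$ when $w=0$. On the ball
$\|w\|_*\le C_1h^2$, with $\lambda^2\ge C_1$, we have
$|w|\le C_1\lambda^{-2}\ell^{-\gamma}$ and $|F'''(Q+w)|\lesssim\ell^{\gamma-2}$.
Hence $w\mapsto f$ has Lipschitz constant $O(\lambda^{-1}+C_1\lambda^{-2})$ there.
Choosing first $C_1$ and then $\lambda$ large, we obtain a fixed point with
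\begin{equation}
\|U-Q\|_*+|\tau|\lesssim h^2 .
\label{Uest}
\end{equation}

It remains to show that $\tau=0$. Let $Y=\int_{-\infty}^xF'(U)$. Then
$U'=MY+\tau(Q-u_-)$, so $Y(\infty)=-\tau(u_+-u_-)$. The symmetry of $M$ gives
$\int Y'MY=Y(\infty)^2/2$. Therefore
\[
0=\int F'(U)U'=\frac{\tau^2}2(u_+-u_-)^2-\tau\Big(\int Q'^2+O(h^2)\Big).
\]
Since $\tau$ is small it vanishes, and $U$ solves (\ref{ansatz}).

The residual of the ansatz is
\[
R=F'(U)-\Delta_hU=[1-\chi(-ih\partial_x)]F'(U).
\]
By (\ref{Uest}), $\|R\|_{\gamma+2}+\|U'\|_{\gamma+1}\lesssim1$. A shift of contour
shows that the Fourier transform of $F'(U)$ is $O(e^{-0.9\rho|k|})$, and that of $R$
vanishes for $|k|\le3\pi/2h$. On every horizontal line with $|\im x|\le h$ we
therefore have
\begin{equation}
\|R\|_{H^2}\lesssim\varepsilon,\qquad\varepsilon=e^{-5\pi\rho/(4h)}.
\label{res}
\end{equation}
The pinning force will be of exponential order $e^{-2\pi\rho/h}$, which is much
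larger than $\varepsilon^2$.

\subsection{Analysis near the complex singularities}

Let $V_h(\zeta)=h^\gamma A_j^{-1}U(x_j-ih\zeta)$ for $\re\zeta>\lambda$. These
functions are uniformly bounded, so they converge locally uniformly along
subsequences. By (\ref{sing}), (\ref{ansatz}), (\ref{Uest}) and dominated
convergence, every limit satisfies
\[
V''(\zeta)=\int K(y)V(\zeta-iy)^p\,dy,\qquad
V=c_*\zeta^{-\gamma}+O(|\zeta|^{-\gamma-2}).
\]
Inverting the remainder along $\re\zeta=\lambda+1/\kappa$ shows that $V$ is the
Laplace transform of a continuous function $v(\kappa)$, $\kappa>0$, of at most
exponential growth, with
\begin{equation}
v=v_0+O(\kappa^{\gamma+1})\ \text{ as }\kappa\to0,\qquad
v_0(\kappa)=\frac{c_*\kappa^{\gamma-1}}{\Gamma(\gamma)}.
\label{init}
\end{equation}
The equation for $V$ becomes $\sigma v=\chi v^{*p}$. Here $*$ is convolution on the
half-line and $v^{*p}$ has $p$ factors. In particular,
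\begin{equation}
\sigma(\kappa)v(\kappa)=v^{*p}(\kappa),\qquad0<\kappa\le\pi .
\label{volt}
\end{equation}
For later use, note that $v_0^{*(p-1)}=\gamma(\gamma+1)\kappa$ and
$v_0^{*p}=\kappa^2v_0$.

Equation (\ref{volt}) has a comparison principle. Let $v_1$, $v_2$ be positive and
continuous on $(0,\kappa_1]$, $\kappa_1\le\pi$, and let both satisfy (\ref{init}).
Then
\begin{equation}
\sigma v_1\le v_1^{*p}\ \text{ and }\ \sigma v_2\ge v_2^{*p}
\quad\Longrightarrow\quad v_1\le v_2 .
\label{comp}
\end{equation}
Indeed, $y=(v_1-v_2)_+$ obeys $\sigma y\le p\,\bar v^{*(p-1)}*y$ with
$\bar v=\max(v_1,v_2)$, and the kernel is asymptotic to
$(\gamma+1)(\gamma+2)\kappa$. On a short initial interval, the finite supremum of
$\kappa^{-\gamma-1}y$ is thus at most $(\gamma+1)/(\gamma+3)+o(1)$ times itself. So
$y=0$ there, and Gronwall's inequality gives $y=0$ throughout.

The same argument, applied to $|v_1-v_2|$, shows that (\ref{init}), (\ref{volt})
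has only one continuous complex solution. Hence on $(0,\pi]$ the function $v$ is
real, and does not depend on $j$, $\chi$ or the subsequence. It is also positive,
because the right side of (\ref{volt}) would be positive at a first zero. We define
\begin{equation}
I=\frac1{p+1}\big(v\,1_{(0,\pi]}\big)^{*(p+1)}(2\pi)
=\frac1{p+1}\int_{\substack{\kappa_1+\dots+\kappa_{p+1}=2\pi\\0<\kappa_i\le\pi}}
\ \prod_{i=1}^{p+1}v(\kappa_i)\ d\kappa_1\cdots d\kappa_p\ >0 .
\label{I}
\end{equation}
This number depends only on $p$ and $\sigma$.

\subsection{The pinning force}

The derivative of the Lagrangian with respect to the position of the sampled
ansatz is, at $\nu=0$,
\[
J(s)=h\sum_n(RU')(hn+hs)=\sum_kJ_ke^{-2\pi iks},\qquad
J_k=\int RU'e^{2\pi ikx/h}\,dx ,
\]
by Poisson summation. The coefficient with $k=0$ vanishes, because
$F(u_-)=F(u_+)$ and $\Delta_hU$ is the convolution of $U''$ with an even kernel.
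For $k\ge1$ we move the contour to $\im x=\rho-2\lambda h$, where
$|RU'|\lesssim\ell^{-2\gamma-3}/\omega$. This gives
$|J_k|\lesssim h^{-2\gamma-2}e^{-2\pi k(\rho/h-2\lambda)}$. Since
$J_{-k}=\bar J_k$, the terms with $|k|\ge2$ are negligible.

For $k=1$ the same bound permits dominated convergence in the variable $\zeta$ near
each $x_j$. There $-h^{\gamma+2}R/A_j$ tends to the Laplace transform of
$v^{*p}-\sigma v$, and $-V_h'$ tends to that of $\kappa v$. Also
$e^{2\pi ix/h}=e^{2\pi ix_j/h}e^{2\pi\zeta}$. The limiting integral is thus an
inverse Laplace transform evaluated at $2\pi$, and $x_j$ contributes
\[
2\pi iA_j^2h^{-2\gamma-2}e^{2\pi ix_j/h}
\Big\{\big[(v^{*p}-\sigma v)*(\kappa v)\big](2\pi)+o(1)\Big\}.
\]
Symmetrizing over the variables of integration, and using
$\sigma(2\pi-\kappa)=\sigma(\kappa)$, we find that the convolution equals $2\pi$
times
\begin{equation}
\frac{v^{*(p+1)}(2\pi)}{p+1}-\frac12\big[(\sigma v)*v\big](2\pi).
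\label{action}
\end{equation}

Split $v=v_<+v_>$ at $\kappa=\pi$. A convolution evaluated at $2\pi$ can contain at
most one factor $v_>$. By (\ref{volt}), the first term of (\ref{action}) is
therefore $I+[v_>*(\sigma v_<)](2\pi)$. The second is
$-[v_>*(\sigma v_<)](2\pi)$. All dependence on the cutoff and the subsequence
cancels, and (\ref{action}) equals $I$. We conclude that, uniformly for
$|\im s|\le1$,
\begin{equation}
J(s)=g_0W\big[\,|Z|\sin(2\pi s-\arg Z)+o(1)\big],\qquad
W=\frac{8\pi^2I}{g_0}\,h^{-2\gamma-2}e^{-2\pi\rho/h}.
\label{force}
\end{equation}

\subsection{Analysis of the exact stationary solutions}

We now show that (\ref{force}) governs the true solutions. An affine change of $u$,
depending on $\nu$, holds the two uniform states at $u_\pm$. The stationary
equation becomes
\[
\cN(u)=-\Delta_hu+F'(u)-\nu g(u,\nu)=0,
\]
where $g$ is polynomial in $u$, analytic in $\nu$, and zero at $u_\pm$. The energy
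difference between the two states is $-g_0\nu+O(\nu^2)$, so
$\int_{u_-}^{u_+}g(u,0)\,du=g_0$.

Single fronts and localized states are treated together, using respectively
\[
\Phi_n=U(hn+hs_1),\qquad\Phi_n=U(hn+hs_1)+U(hs_2-hn)-u_+ .
\]
In the second case $s_{1,2}=L\mp\phi$, so that $2L$ is the length and $\phi$ the
centre, and we require $\re L\ge C_0h^{-2}$. We allow $|\im s_i|\le1$. Write
$\partial_i=h^{-1}\partial/\partial s_i$, $\psi_i=\partial_i\Phi$ and
$\langle y,z\rangle=h\sum y_nz_n$, and let $\|z\|^2=h\sum|z_n|^2$. Put
$\mathcal R=-\Delta_h\Phi+F'(\Phi)$ and $H=-\Delta_h+F''(\Phi)$, so that
$H\psi_i=\partial_i\mathcal R$.

If the two fronts are called $U_1$ and $U_2$, then $\mathcal R$ is the sum of their
residuals and a polynomial multiple of $(U_1-u_+)(U_2-u_+)$. The weight $\omega$
makes every overlap between them $O(e^{-c_0\sqrt{C_0}/(2h)})$, which is
$O(\varepsilon^2)$ for a large fixed $C_0$. With (\ref{res}) and the sampling
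inequality $h\sum|f(hn)|^2\lesssim\|f\|_{H^1}^2$, this gives
\begin{equation}
\|\mathcal R\|+\|H\psi_i\|\lesssim\varepsilon,\qquad
\langle\mathcal R,\psi_i\rangle=J(s_i)+O(\varepsilon^2).
\label{Rest}
\end{equation}
By Riemann sums, $\|g(\Phi,\nu)\|\lesssim1$,
$\langle g(\Phi,0),\psi_i\rangle\to g_0$ and
$\langle\psi_i,\psi_j\rangle\to\delta_{ij}\int Q'^2$.

For real $s_i$ and small $h$,
\begin{equation}
\langle Hz,z\rangle\gtrsim\|z\|^2\quad\text{for all real $z$ orthogonal to the }\psi_i .
\label{coer}
\end{equation}
Otherwise there is a sequence $h\to0$ of such vectors with $\|z\|=1$ and
$\limsup\langle Hz,z\rangle\le0$. Let $\tilde z$ be the interpolant with spectrum in
$|k|\le\pi/h$. Then $\langle-\Delta_hz,z\rangle=\int|D_h\tilde z|^2$, where $D_h$
has symbol $i\,\mathrm{sgn}(k)\sqrt{\sigma(hk)}/h$. Since $\sigma\gtrsim\kappa^2$ on
$[-\pi,\pi]$, the interpolants are bounded in $H^1$. Centred on the $i$th front, and
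reflected if $i=2$, a subsequence converges locally uniformly to some $z_i\perp Q'$,
with $D_h\tilde z\rightharpoonup z_i'$. Away from the fronts $F''(\Phi)\ge c>0$. Lower
semicontinuity on large disjoint windows gives
\[
\liminf\langle Hz,z\rangle\ge\sum_i\int\big(z_i'^2+F''(Q)z_i^2\big)
+c\Big(1-\sum_i\int z_i^2\Big).
\]
The right side is positive, because $Q'>0$ is the ground state of
$-\partial_x^2+F''(Q)$. This contradiction proves (\ref{coer}).

Next we solve
\begin{equation}
\cN(\Phi+z)=\sum_j\beta_j\psi_j,\qquad\langle z,\psi_i\rangle=0,
\label{LS}
\end{equation}
for complex $\nu$ bounded by any fixed multiple of $\varepsilon$. By (\ref{coer}) the
linear part has a uniformly bounded inverse. This persists for $|\im s_i|\le1$, which
is an $O(h)$ perturbation. Since $\sup|z_n|\le h^{-1/2}\|z\|$, the remaining terms
have Lipschitz constant $O(h^{1/2})$ on the ball $\|z\|+|\beta|\le h$. That ball
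therefore contains a unique solution. It is analytic in $(s_i,\nu)$ and satisfies
$\|z\|+|\beta|\lesssim\varepsilon$.

The derivatives of the exact effective Lagrangian $\lag(\Phi+z)$ are
\[
P_i=\langle\cN(\Phi+z),\psi_i+\partial_iz\rangle
=\sum_j\beta_j\big(\langle\psi_j,\psi_i\rangle-\langle\partial_i\psi_j,z\rangle\big).
\]
For a single front, where $\lag$ itself may diverge, this formula defines $P_1$. It
shows that $\Phi+z$ is stationary exactly when all the $P_i$ vanish. It also shows that
$P_i=\langle\cN(\Phi+z),\psi_i\rangle+O(\varepsilon^2)$. We expand in $z$ and use
$\langle Hz,\psi_i\rangle=\langle z,H\psi_i\rangle=O(\varepsilon^2)$ to obtain
\begin{equation}
P_i=J(s_i)-\nu\,[g_0+o(1)]+O(\varepsilon^2),\qquad\varepsilon^2=o(W).
\label{reduced}
\end{equation}
Every root has $\nu=O(W)$. By Cauchy's estimates, (\ref{force}) and (\ref{reduced})
may be differentiated any fixed number of times with respect to the real variables
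$s_i$ and $\nu/W$.

No nearby solution has been missed. Let $\eta>0$ be small and independent of $h$.
Suppose that $\Phi+z$ is stationary, with $|\nu|\le\eta$, $\sup|z_n|\le\eta$ and
$z_n\to0$ as $|n|\to\infty$; for two fronts take $L\ge2C_0h^{-2}$. The uniform states
are hyperbolic for the recurrence, since $\sigma\ge0$ and $F''(u_\pm)>0$, so
$\|z\|<\infty$. By the implicit function theorem, a change of $O(\eta)$ in $hs_i$
makes $z$ orthogonal to the $\psi_i$. Pairing the equation with $z$ gives
$\|z\|\lesssim\varepsilon+|\nu|$, by (\ref{coer}). Pairing it with $\psi_1$ gives
$|\nu|\lesssim\varepsilon+\|z\|^2$. Thus $\|z\|+|\nu|\lesssim\varepsilon$, and this is
a solution found in (\ref{LS}).

This neighbourhood contains all monotone fronts when $h$ and $\nu$ are small. To see
this, take a sequence of them with $h,\nu\to0$, translated to cross a level just above
$u_-$ at the origin. By Helly's theorem a subsequence converges to a monotone solution
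of $u''=F'(u)$ through that level. The limit tends to $u_-$ on the left, so it is a
translate of $Q$, and monotonicity makes the convergence uniform. Conversely, if all
$a_j\ge0$, our fronts are monotone. Their differences $u_{n+1}-u_n$ are positive in any
fixed neighbourhood of the core, by (\ref{Uest}), and the maximum principle excludes a
negative minimum in the tails.

Solving $P_1=0$ for $\nu$ now gives the main result.

\emph{There are $h_0,\nu_0,\eta>0$ with the following property. For $h<h_0$ and
$|\nu|\le\nu_0$, the stationary fronts of (\ref{gov}) that are uniformly within $\eta$
of a translate of $Q$ form a single analytic family, which includes every monotone
front. Along it $\nu$ is a $1$-periodic function of the position $s$, and}
\begin{equation}
\nu(s)=\frac{8\pi^2I}{g_0}\,h^{-2\gamma-2}e^{-2\pi\rho/h}
\big[\,|Z|\sin(2\pi s-\arg Z)+o(1)\big],
\label{main}
\end{equation}
\emph{with $Z$ given by (\ref{Z}) and $I>0$ by (\ref{I}). The pinning region is an
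interval with endpoints $\pm W[\,|Z|+o(1)]$.}

When there is one singularity $x_j$, we have $|Z|=|b|^{-\gamma}\ne0$. For (\ref{cq})
this proves (\ref{headline}). For the Nagumo equation, with $F=(1-u^2)^2/4$ and $G=u$,
the width is asymptotic to $8\pi^2Ih^{-4}e^{-\sqrt2\pi^2/h}$.

\subsection{Snakes and ladders}

We describe the localized states for the cubic-quintic nonlinearity, with any of the
stencils above. The argument is the same whenever $|Z|$ is bounded away from zero.
Let $E=\lag(\Phi+z)/(2hg_0W)$. Uniqueness in (\ref{LS}) and the symmetries of the lattice
make $E$ exactly even and $1$-periodic in $\phi$. Hence $\Xi=E_\phi/\sin2\pi\phi$ is
analytic, and is itself even and periodic. From (\ref{reduced}), using the maximum
modulus principle for the quotient,
\[
E_L=-\cos2\pi L\cos2\pi\phi-\nu/W+o(1),\qquad\Xi=\sin2\pi L+o(1).
\]
These estimates and their derivatives are uniform for all $L\ge2C_0h^{-2}$.

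The implicit function theorem now gives all the critical points. If $\sin2\pi\phi=0$,
the equation $E_L=0$ determines $\nu$ as a function of $L$:
\begin{equation}
\phi=0:\ \ \nu=-W[\cos2\pi L+o(1)],\qquad
\phi=\tfrac12:\ \ \nu=W[\cos2\pi L+o(1)].
\label{snake}
\end{equation}
Otherwise $\Xi=E_L=0$, which determines $L$ and $\nu$ as even functions of $\phi$:
\begin{equation}
L=k/2+o(1),\qquad\nu=(-1)^{k+1}W[\cos2\pi\phi+o(1)],\qquad k\in\mathbb Z .
\label{ladder}
\end{equation}

At a stationary point, differentiating (\ref{LS}) shows that the Hessian of $\lag$ maps
$\partial_i(\Phi+z)$ into the span of the $\psi_j$. The Hessian therefore splits into a
positive multiple of that of $E$ and a block that is positive by (\ref{coer}). On a
snake $E_{L\phi}=0$, and both $E_{LL}$ and $E_{\phi\phi}$ equal
$2\pi\sin2\pi L\cos2\pi\phi+o(1)$. The first vanishes exactly at the folds, and the
second exactly where $\Xi=0$. On a ladder, evenness gives $\Xi_\phi=o(1)\sin2\pi\phi$, so
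the Hessian of $E$ has determinant $-[4\pi^2+o(1)]\sin^22\pi\phi<0$. This proves the
following.

\emph{For small $h$ and $\nu$ and all $L\ge2C_0h^{-2}$, the localized states near the
two-front ansatz are, up to lattice translations, exactly the snakes (\ref{snake}) and
the ladders (\ref{ladder}). Near each $L=k/2$, each snake has one nondegenerate fold and
one pitchfork to a ladder, and it has no others. The snakes alternate between having no
unstable eigenvalue and having two, with one eigenvalue crossing zero at each fold and
one at each pitchfork. Every asymmetric state has exactly one unstable eigenvalue.}

\section{The constant in the scaling law}
\label{sec:const}

\subsection{Comparison with earlier results}

By (\ref{comp}), increasing $\sigma$ on $(0,\pi]$ decreases $v$ and $I$. If
$\sigma\le\kappa^2$, then $v\ge v_0$. In that case the iteration
$v\mapsto v^{*p}/\sigma$, started at $v_0$, increases to $v$ and gives lower bounds that
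converge to $I$.

Take $p=5$. Then $v_0=c_*/\sqrt{\pi\kappa}$ with $c_*^2=\sqrt3/2$, and convolutions become
averages over a Dirichlet distribution with all parameters $1/2$. With six components
$X_i$, and with $\mathcal G$ the event $\max X_i\le1/2$,
\[
I=\frac{\sqrt3\pi^2}8\,\mathbb E\Big[1_{\mathcal G}\prod_{i=1}^6\frac v{v_0}(2\pi X_i)\Big].
\]
The events $X_i>1/2$ are disjoint. If $X_1=\sin^2\vartheta$, then $\vartheta$ has density
$\frac{16}{3\pi}\cos^4\vartheta$ on $(0,\pi/2)$. With five components the mean of
$\sum X_i^2$ is $3/7$; with six it is $3/8$. Hence
\begin{align*}
\mathbb P(\mathcal G)&=1-\frac{32}\pi\int_{\pi/4}^{\pi/2}\cos^4\vartheta\,d\vartheta=\frac8\pi-2,\\
\mathbb E\Big[1_{\mathcal G}\sum X_i^2\Big]&=\frac38-\frac{32}\pi\int_{\pi/4}^{\pi/2}
\Big(\sin^4\vartheta+\frac37\cos^4\vartheta\Big)\cos^4\vartheta\,d\vartheta=\frac{20}{7\pi}-\frac34 .
\end{align*}

The first identity gives $I\ge I_\infty=\sqrt3\pi(4-\pi)/4$ whenever $\sigma\le\kappa^2$.
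The symbols of the standard central differences are the partial sums of the positive
series for $\kappa^2$ in powers of $\sin^2(\kappa/2)$. Raising the order of the scheme
therefore reduces only the constant in the pinning width, and never below $I_\infty$.

For nearest neighbours, $\sigma\le\kappa^2e^{-\kappa^2/12}$ on $(0,\pi]$. Jensen's
inequality gives $(v_0e^{\theta\kappa^2})^{*5}\ge\kappa^2v_0e^{3\theta\kappa^2/7}$, so
$v_0e^{7\kappa^2/48}$ is a subsolution. By (\ref{comp}) and Jensen's inequality on
$\mathcal G$,
\begin{equation}
I\ge I_\infty\exp\frac{\pi^2(80-21\pi)}{96(4-\pi)}>6.26 .
\label{lower}
\end{equation}
The ansatz of \cite{matt11} uses $Q$ in place of $U$, which replaces $v$ by $v_0$ in
(\ref{action}). The value of that expression is then
$\frac{\sqrt3}2[\pi^2/4-1-\mathrm J_0(\pi)]\approx1.53$, where $\mathrm J_0$ is the Bessel
function. So the scaling predicted in \cite{matt11} is correct, but completing that
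calculation would underestimate the width by a factor of more than four.

\subsection{Dependence on orientation}

Let $\sigma$ be given by (\ref{oblique}), with any $p\ge3$ and $q=\max|m_j|\ge2$. In this
subsection all constants depend only on $p$ and $d$. Let $\delta_n$ be the distance from
$n\mm/q$ to $\mathbb Z^d$ in the maximum norm, so that $1/q\le\delta_n\le1/2$ for $0<n<q$.
Define the truncated Brjuno sum
\begin{equation}
B(\mm)=1+\sum_{n=1}^{q-1}\frac1{n^2}\log\frac1{\Omega_n},\qquad
\Omega_n=\min_{1\le k\le n}\delta_k .
\label{B}
\end{equation}

Put $t=q\kappa$ and $T=\pi q$, and rename $q^2\sigma(t/q)$ and $q^{\gamma-1}v(t/q)$ as
$\sigma(t)$ and $v(t)$. Equations (\ref{init}) and (\ref{volt}) keep their form on $(0,T]$,
and
\begin{equation}
(p+1)I=q^{-1-2\gamma}\big(v\,1_{(0,T]}\big)^{*(p+1)}(2T).
\label{Iscaled}
\end{equation}
We have $t^2-t^4/12\le\sigma\le\min(t^2,4d)$. Moreover $\sigma(t)$ is comparable to the
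squared distance from $t\mm/(2\pi q)$ to $\mathbb Z^d$. One component of $\mm/q$ is $\pm1$,
so
\begin{equation}
\sigma(t)\asymp D^2,\qquad D=\sqrt{(t-2\pi n)^2+\delta_n^2},\qquad|t-2\pi n|\le\pi .
\label{divisor}
\end{equation}
The $\delta_n$ therefore act as small divisors in (\ref{volt}).

We begin with an upper bound for $I$. The function $v_0(1+t^2)$ is a supersolution on a
fixed interval $(0,t_0]$ with $t_0\le1$, because $11/12>(\gamma+1)/(\gamma+3)$. Split
$v=v_1+w$ at $t_0$, so that $v_1\le2v_0$. For $t>t_0$,
\begin{equation}
\sigma w=v_1^{*p}+p\,v_1^{*(p-1)}*w+\sum_{j=2}^p\binom pjv_1^{*(p-j)}*w^{*j}.
\label{split}
\end{equation}
The kernel of the linear term is $O(t)$ and is supported in $[0,p]$. For $1\le n\le q/2$,
call the interval $|t-2\pi n|\le t_0/4$ the $n$th cell. Let $S(t)$ be the right side of
(\ref{split}), except that when $t$ is in a cell we omit the contribution of that cell to
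the linear term.

Outside the cells $w\lesssim S$. Inside a cell let $Y=\int(t-s)w(s)\,ds$, integrated from
its left end to $t$. Then $Y''=w\lesssim(S+Y)/D^2$, and since $|D'|\le1$,
\[
(Y'+Y/D)'\lesssim S/D^2+(Y'+Y/D)/D .
\]
The integral of $1/D$ over the cell is $O(\log(1/\delta_n))$. By Gronwall's inequality
there is a constant $A$ such that
\begin{equation}
w(t)\lesssim\delta_n^{-A}\sup\{S(s):s\le t,\ s\text{ in the $n$th cell}\}.
\label{cell}
\end{equation}
Let $\Lambda(t)=A\log(1/\delta_n)$ in the $n$th cell, and $\Lambda=0$ elsewhere.

To absorb these factors we construct a nondecreasing function $\Psi$, with
$0\le\Psi(t)\lesssim Bt$, such that
\begin{equation}
\Psi(t)\ge\Psi(s_1)+\dots+\Psi(s_j)+\Lambda(t)\quad\text{when }s_1+\dots+s_j\le t,
\label{super}
\end{equation}
provided that either $j\ge2$ and all $s_i\ge t_0$, or $j=1$ and $s_1$ does not share a cell
with $t$.

For $k\ge0$ and $2^k<q$, say that the $n$th cell is resonant at level $k$ if
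$\delta_n<\Omega_{2^k}/2$. Every cell is declared resonant at level $-1$. By the triangle
inequality, the indices of the cells resonant at level $k$ differ from each other, and
from zero, by more than $2^k$. Such cells exist only if $2^{k+1}<q$. For each of these
levels, mark points on the half-line with gaps between $2^k$ and $2^{k+1}$, including $0$
and the left end of every resonant cell. Let $\tau_k(t)$ be the last mark not exceeding
$t$, and put
\[
\Psi_k(t)=\big(2^{-k}\tau_k(t)-3\big)_+,\qquad
\Psi=A\sum_{k\ge-1,\ 2^{k+1}<q}\Psi_k\log\frac2{\Omega_{2^{k+1}}}.
\]
If two or more of the $\Psi_k(s_i)$ are positive, their sum is at most
$2^{-k}t-6\le\Psi_k(t)-1$. If at most one is positive, the sum is at most $\Psi_k(t)$. In
the latter case, suppose that $t$ lies in a cell resonant at level $k$. Every $s_i$ then
lies to the left of that cell, whose left end is a mark exceeding $6\cdot2^k$, so the sum
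is again at most $\Psi_k(t)-1$. At the highest level $k$ at which the $n$th cell is
resonant, $\delta_n\ge\Omega_{2^{k+1}}/2$. This proves (\ref{super}). The bound
$\Psi\lesssim Bt$ follows from $\Psi_k\le2^{-k}t$ on grouping (\ref{B}) into dyadic blocks;
an incomplete last block costs only $O(q^{-1}\log q)$.

Now let $\Theta(t)$ be the supremum of $s^2w(s)e^{-\Psi(s)-\beta s}$ over $t_0<s\le t$, where
$\beta\ge1$. The function $t^{-2}1_{t>t_0}$ dominates its own convolution square, up to a
constant. Estimating the three terms of (\ref{split}) with (\ref{cell}) and (\ref{super})
gives
\[
\Theta\lesssim e^{-\beta t_0}+\beta^{-2}\Theta+\Theta^2+\Theta^p ,
\]
uniformly in $\beta$. The function $\Theta$ starts at $O(e^{-\beta t_0})$. It is continuous,
because $w$ is continuous and $\Psi$ only jumps upwards. For a large fixed $\beta$ it
therefore stays below $1$. Thus $v\lesssim t^{\gamma-1}e^{O(B)t}$ on $(0,T]$, and
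(\ref{Iscaled}) gives $\log I\le O(qB)$.

For the lower bound, let $N(t)=\int_0^tv$. Since $v\ge v_0$,
\begin{equation}
\sigma N'=v^{*p}\ge\gamma(\gamma+1)\int_0^tN .
\label{Nineq}
\end{equation}
With $\sigma\le4d$ this gives $N(t)\gtrsim e^{ct}$ for $t\ge1$, for some $c>0$. Integrating
$v\ge v^{*p}/(4d)$ gives $N(t+s+1)\ge c_1N(t)N(s)$. Hence $f(t)=\log[c_1N(t-1)]$ is
increasing and superadditive. Finally, divide (\ref{Nineq}) by $\sigma$ and integrate over
$|t-2\pi n|\le\delta_n$. By (\ref{divisor}), for $2\pi n+1\le T$,
\begin{equation}
f(2\pi n+2)\ge f(2\pi n-1)+\log(1/\delta_n)-O(1).
\label{gain}
\end{equation}

Fix a small $\eta>0$. Let $n_1<\dots<n_r$ be the positive integers $n<q$ at which $\delta_n$
attains a strict new minimum and $\delta_n\le\eta n^{-2}$, and put $n_{r+1}=q$. The other
new minima contribute $O(1)$ to (\ref{B}), so
\[
B\lesssim1+\Sigma,\qquad\Sigma=\sum_{j=1}^r\frac1{n_j}\log\frac1{\delta_{n_j}}.
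\]
Let $\mathbf k_j$ be an integer vector nearest to $n_j\mm/q$. The vector
$n_{j+1}\mathbf k_j-n_j\mathbf k_{j+1}$ is nonzero, since $\delta_{n_{j+1}}<\delta_{n_j}$,
and its norm is at most $2n_{j+1}\delta_{n_j}$. Therefore $n_{j+1}\ge n_j^2/(2\eta)$.

Put $t_j=2\pi n_j+2$ for $j\ge1$. For small $\eta$, (\ref{gain}) gives
$f(t_1)\ge\frac12\log(1/\delta_{n_1})$. Applying superadditivity to
$\lfloor(t_{j+1}-3)/t_j\rfloor$ copies of $t_j$, and then (\ref{gain}), we obtain by
induction
\[
\frac{f(t_{j+1})}{t_{j+1}}\ge\Big(1-\frac{2t_j}{t_{j+1}}\Big)\frac{f(t_j)}{t_j}
+\frac1{2t_{j+1}}\log\frac1{\delta_{n_{j+1}}},\qquad j<r .
\]
Since $\sum t_j/t_{j+1}=O(\eta)$, it follows that $f(t_r)/t_r\gtrsim\Sigma$. A further use
of superadditivity gives $f(T/2)\gtrsim q\Sigma$ when $r\ge1$. Combined with the
exponential growth of $N$, this yields $\log N(T/2)\ge cqB-O(1)$ in all cases, with a
smaller $c>0$.

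We also have $v\gtrsim1$ on $(0,T]$, because $v\ge v_0$, $v\ge t^2v_0/(4d)$ and $\gamma\le1$.
In (\ref{Iscaled}), restrict one variable to $(0,T/2]$ and $p-1$ others to
$[T/(p-1),\,3T/(2p-2)]$. The last variable then lies in $[0,T]$, so
$I\gtrsim q^{-1-2\gamma}N(T/2)$. We have proved the following.

\emph{There is a constant $c>0$, depending only on $p$ and $d$, such that for every
primitive $\mm\in\mathbb Z^d$ with $q=\max|m_j|\ge2$,}
\begin{equation}
c\,qB(\mm)-c^{-1}\le\log I(\mm)\le c^{-1}qB(\mm).
\label{brjuno}
\end{equation}

The constant thus always grows at least exponentially with $|\mm|$. For consecutive
Fibonacci numbers, $\Omega_n\gtrsim1/n$, so $\log I\asymp q$ for large $q$. For $\mm=(1,q)$,
$\Omega_n=1/q$, so $\log I\asymp q\log q$. Two orientations with nearly the same spacing of
lattice planes can therefore have very different prefactors in (\ref{headline}).

\section{Conclusion}
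\label{sec:conc}

With a band-limited ansatz, the error of the variational method is exponentially smaller
than the pinning force. This has given a proof of the scaling law of \cite{matt11} and of
the form of the orientation-dependent law of \cite{dean15}, in any dimension and for
general stencils, together with the associated snakes and ladders.

The method also identifies the constant. Formula (\ref{I}) involves only real wavenumbers
in the first Brillouin zone, where the inner solution is positive. This is why the
constant is nonzero, why it is monotone in the stencil, and why its growth with
orientation can be estimated from both sides.

Some questions remain open. The limit $h\to0$ is taken at fixed $\mm$, and we have not
shown uniformity in the orientation. The two coefficients in (\ref{brjuno}) do not match.
If $Q$ has several nearest singularities, $Z$ may vanish for particular $h$, and there
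(\ref{main}) gives only an upper bound on the width. Finally, we have not treated the
quadratic-cubic Swift--Hohenberg equation also studied in \cite{matt11}, to which the
positivity argument does not directly apply.

\end{document}
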